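# Shallow-water edge indices are signatures: a short proof of the Graf–Tarantola theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf and Tarantola charted four edge indices of the odd-viscous shallow-water model over all local, translation-invariant, self-adjoint boundary conditions of first order. They classified the transitions of these indices, and showed that bulk–edge correspondence and its violation are both typical. We give an elementary proof that treats all families of boundary conditions at once. The edge spectrum is the set on which an explicit Hermitian matrix of size at most four is singular. Counting the positive eigenvalues of this matrix at large momentum gives a closed formula for each index.

## 1. Introduction

**Known results.** The upper band of the model has Chern number 2, but the number of edge modes depends on the boundary condition. Tauber, Delplace and Venaille [TDV] observed this. Graf, Jud and Tauber [GJT] proved it for a one-parameter family, and also treated the Dirichlet condition.

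The general result is due to Graf and Tarantola [GT]. It consists of a classification of transitions (Theorem 3.1, Corollary 3.4), index charts (Propositions 3.5–3.7, 5.1, 5.3) and a typicality theorem (Theorem 3.8). All references to [GT] are to the arXiv version. Their proof uses scattering theory, a relative Levinson theorem and two different expansions of a Jost function. It computes each index separately in each family, with 48 cases for one index in the largest family. The transitions are then found by comparing the tables. I know of no other proof.

Jud and Tauber [JT] obtained a related classification for the Dirac operator. General correspondences with boundary corrections are due to Kellendonk and Stoiber [KS], using K-theory, and to Bal [Ba], using Maslov indices for elliptic operators. These two works concern the spectral flow through a fixed energy, which differs from the band-edge count in [GT].

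**What is new.** Theorem 1 replaces the charts by four formulas valid in every family. The jumps at transitions and typicality can be read off from them. The proof rests on a closed form of the Dirichlet-to-Neumann matrix and on the removal of its two poles. It uses constant-coefficient ODEs and linear algebra. It needs no scattering theory, no Levinson theorem and no result of [GT]. A few statements of [GT] need qualification, and Section 7 explains why.

Counting eigenvalues by the inertia of a Dirichlet-to-Neumann map goes back to Friedlander [Fr]; see [BCLS] for finite defect indices. The normal form (4) is familiar from quantum graphs [KoS, Ku].

## 2. Setting and results

### The operator

Fix $f,\nu>0$ with $4\nu f<1$. For momentum $k$ along the boundary, put
$$\ell=f-\nu k^2,\qquad \Omega=\sqrt{k^2+\ell^2}.$$
Write the third field component of [GT] as $iv$. The Hamiltonian then acts on $\psi=(\eta,u,v)$, on the half-line $y>0$, by
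$$H(k)\psi=\big(ku+v',\ \ k\eta+\ell v+\nu v'',\ \ -\eta'+\ell u+\nu u''\big).\tag{1}$$
The upper bulk band is $[\Omega,\infty)$. We call $0<\omega<\Omega$ the *gap* and $\omega=\Omega$ the *rim*.

Put $w=(u,v)$ and $j=(-\nu v',\ \eta-\nu u')$. Integration by parts gives
$$\langle\psi,H\tilde\psi\rangle-\langle H\psi,\tilde\psi\rangle=\big(\langle w,\tilde\jmath\rangle-\langle j,\tilde w\rangle\big)\big|_{y=0}.\tag{2}$$

### Boundary conditions

A boundary condition consists of two equations $(A_0+ikA_x)\psi(0)+A_y\psi'(0)=0$. It is *self-adjoint* if, for almost every $k$, its solution space is its own orthogonal complement for the form (2). That space then contains all data with $w=j=0$, so the equations read
$$Fj=G(k)w.\tag{3}$$
Here $G$ is affine in $k$. The matrix $F$ is read off from $A_y$, so it is constant and has the same rank $d$. Self-adjointness says that $GF^*$ is Hermitian and that $(F,G)$ has rank 2 for almost every $k$. The *families* DD, ND/DN and NN of [GT] are $d=0,1,2$. A condition is *exceptional* at $k_*$ if $(F,G(k_*))$ has rank less than 2.

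Let $W=\operatorname{ran}F^*=(\ker F)^\perp$. Since $GF^*=FG^*$, we have $GW\subset FW$. Hence $G|_W=F(S+kT)$ for unique operators $S,T$ on $W$, and they are Hermitian because $GF^*$ is. The pairs $(w,j)$ with
$$w\in W,\qquad j-(S+kT)w\perp W\tag{4}$$
solve (3) and form a two-dimensional space. So (3) and (4) are equivalent at every non-exceptional $k$.

Every triple $(W,S,T)$ occurs. Take $F=\Pi_W$, the orthogonal projection onto $W$, and $G=(S+kT)\Pi_W+1-\Pi_W$. We identify each family with its manifold of triples. The indices of an exceptional condition will mean those of its normal form (4).

### The indices

An *edge eigenvalue* at $k$ is an $\omega$ in the gap for which $H(k)\psi=\omega\psi$ has a nonzero $L^2$ solution obeying the boundary condition. We will see that edge eigenvalues form continuous branches. Following [GT], define:

- $P$ (*proper mergers*): the number of branches emerging from the rim as $k$ increases, minus the number disappearing into it.
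- $I$ (*improper mergers*): the number of branches diverging as $k\to-\infty$, minus the number diverging as $k\to+\infty$.
- $E$ (*escapes*): the same difference for *flat* branches, meaning those with a finite positive limit.
- $B$ (*boundary winding*): the winding number of $k\mapsto\det(F-iG)/\det(F+iG)$. This function is minus the determinant of the von Neumann unitary of [GT]; see Section 6.

Put $M=P+I$. *Bulk–edge correspondence* means $M=2$.

### Results

Let $\Pi_\pm$ be the orthogonal projections of $\mathbb C^2$ onto $\mathbb C(1,\pm1)$, and put
$$J=\Pi_+-\Pi_-=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad R=\sqrt2\,\Pi_+ .$$
For a Hermitian $2\times2$ matrix $X$, let $X_W$ be its compression to $W$, and define
$$Q(X)=\nu X_W-T,\qquad \tau(X)=\tfrac12\operatorname{sig}Q(X).$$
Here $\operatorname{sig}=n_+-n_-$, where $n_\pm$ counts positive and negative eigenvalues. The *wall $X$* is the set of boundary conditions with $\det Q(X)=0$. If $d=0$, then $\tau=0$ and there are no walls.

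**Theorem 1 (indices).** In every family,
$$\begin{aligned}
P&=2+\tau(R)+\tau(-R),\\
I&=\tau(J)+\tau(-J)-\tau(R)-\tau(-R),\\
E&=-1+2\tau(1)-\tau(J)-\tau(-J),\\
B&=2\tau(0).
\end{aligned}$$
Each of the first three formulas holds off the walls of the matrices it contains. The last holds always. In particular, off the walls $\pm R$ and $\pm J$,
$$M=2+\tau(J)+\tau(-J).\tag{5}$$

**Theorem 2 (transitions).** Fix a family. Call *regions* the level sets of $(P,I,E,B)$ off the six walls $\pm R,\pm J,1,0$. Every region $\mathcal R$ is open, so $\partial\mathring{\mathcal R}=\partial\mathcal R$. After an arbitrarily small deformation, a path between regions crosses the walls finitely often, transversally and one at a time. The crossings are as follows, and indices not mentioned do not change.

- **(a)** Wall $\pm R$: a merging point reaches or leaves $k=\pm\infty$. Here $\Delta P=-\Delta I$ and $|\Delta I|=1$.
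- **(b)** Wall $\pm J$: at $k=\pm\infty$ an asymptotically parabolic branch turns flat, or conversely. Here $\Delta I=-\Delta E$ and $|\Delta I|=1$.
- **(c)** Wall $1$: a flat branch leaves the gap through $\omega=0$ at one end, and another enters at the other end. Here $|\Delta E|=2$.
- **(c′)** Wall $0$: $|\Delta B|=2$.

For a condition that is exceptional at $k_*$, the following hold.

- **(d)** The whole vertical segment $\{k_*\}\times(0,\Omega)$ consists of eigenvalues of (1), (3), and the quotient defining $B$ is $0/0$ at $k_*$. Crossing this condition within its family, off the walls, changes no index.
- **(d′)** The condition lies on a path of self-adjoint conditions, otherwise of rank $d+1$, along which an eigenvalue turns vertical at $k_*$ on approach. If the condition is off the walls, crossing it along this path gives $\Delta P=\Delta B=\pm2$ and $\Delta I=\Delta E=0$.

**Corollary 3 (mechanism and typicality).** For $d=0$, $(P,I,E,B)=(2,0,-1,0)$. Within a family, every path between conditions with different $M$ meets a wall of type (b). Off the walls, $|M-2|\le d$. For $d=1,2$, each of the values $M=2$ and $M=2\pm d$ is taken on a set of positive measure.

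*Proof.* The first three claims are immediate from Theorem 1. If $\mp T>\nu$, then (5) gives $M=2\pm d$. If $J_W$ is invertible and $T$ is small, then $\tau(-J)=-\tau(J)$ and $M=2$. These sets are open and nonempty, and the walls have measure zero. ∎

## 3. Reduction to a Hermitian matrix

For $0<\omega\le\Omega$ put
$$p=\sqrt{\Omega^2-\omega^2},\qquad r=p-\ell,\qquad \sigma=\sqrt{1+2\nu r},\qquad g=\frac{k-\sigma\omega}{r}.$$
Since $r\ge-f$, we have $\sigma>0$. Let $e_1,e_2$ be the standard basis of $\mathbb C^2$, and let $\xi=(-2\nu\omega,1)$.

**Lemma 4.** In the gap, the boundary data $(w,j)$ of the $L^2$ solutions of $H(k)\psi=\omega\psi$ form a two-dimensional space $\mathcal C(k,\omega)$, continuous in $(k,\omega)$. On the dense set where $r\neq0$ and $g\ne0$, this space is the graph $j=\Lambda w$ of
$$\Lambda=\nu(k+\sigma\omega)\,e_1e_1^*+\frac1{2g}\,\xi\xi^*-\frac g2\,e_2e_2^*.\tag{6}$$

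*Proof.* Substituting $\eta=(ku+v')/\omega$ turns the equation into a first-order system with constant coefficients for $(w,j)\in\mathbb C^4$. Up to a constant factor, its characteristic polynomial is the determinant of the symbol of $H-\omega$, namely
$$(\ell+\nu z^2)^2+k^2-z^2-\omega^2=(\nu z^2+\sigma z+p)(\nu z^2-\sigma z+p).$$
As $\sigma,p>0$, the first factor has its roots in the open left half-plane, and the second in the open right half-plane. So the stable subspace $\mathcal C$ is two-dimensional and continuous, and every $L^2$ solution satisfies $\nu\psi''+\sigma\psi'+p\psi=0$.

Use this identity to remove the second derivatives from (1). With $\rho=\eta+\sigma u$ we get
$$v'=\omega\eta-ku,\qquad \omega u=k\eta-rv-\sigma v',\qquad \rho'=-ru-\omega v.$$
The first two equations give $rv=(k-\sigma\omega)\rho+(\sigma^2-1)\omega u$, that is,
$$v-2\nu\omega u=g\rho .$$
Differentiate this, insert $v'$ and $\rho'$, and divide by $\omega$. The result is $2\nu u'=\eta-\sigma u+gv$. Therefore
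$$j=\Big(\nu(k+\sigma\omega)u-\nu\omega\rho,\ \ \tfrac12(\rho-gv)\Big),\qquad \rho=\xi^*w/g .$$
So $\mathcal C$ lies in the graph of $\Lambda$, and equals it by dimension. ∎

### Removing the poles

The matrix $\Lambda$ has poles at $g=0$ and $g=\infty$. To remove them we write $g$ as a cotangent. Define angles by
$$\ell+ik=\Omega e^{i\phi_1},\quad|\phi_1|<\pi,\qquad\qquad p+i\omega=\Omega e^{i\phi_2},\quad0<\phi_2\le\tfrac\pi2 .$$
The first is well defined because $\ell>0$ at $k=0$. Let $\theta=\frac12(\phi_1+\phi_2)\in(-\frac\pi2,\frac{3\pi}4)$ and $c=2\nu\omega/(1+\sigma)>0$. Since $(\sigma-1)\omega=cr$,
$$g=\frac{k-\omega}{p-\ell}-c=\frac{\sin\phi_1-\sin\phi_2}{\cos\phi_2-\cos\phi_1}-c=\cot\theta-c .$$
Hence $g=\cot\chi$, where $\chi=\arg(e^{i\theta}-c\sin\theta)$. This complex number has positive real part if $\theta\le0$, and positive imaginary part if $\theta>0$. So $\chi$ is defined everywhere, lies in $(-\frac\pi2,\pi)$, and has the sign of $\theta$.

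Now use $\cot\chi=\frac1{\sin\chi}-\tan\frac\chi2$ and $\tan\chi=\frac1{\cos\chi}-\tan(\frac\pi4-\frac\chi2)$. Equation (6) becomes
$$\Lambda=C-YD^{-1}Y^*,$$
where $Y$ is the invertible matrix with columns $e_2,\xi$, and
$$D=2\begin{pmatrix}\sin\chi&0\\0&-\cos\chi\end{pmatrix},$$
$$C=\nu(k+\sigma\omega)e_1e_1^*-\tfrac12\tan\big(\tfrac\pi4-\tfrac\chi2\big)\,\xi\xi^*+\tfrac12\tan\tfrac\chi2\;e_2e_2^* .$$
Define Hermitian matrices on $\mathbb C^2\oplus\mathbb C^2$ and on $W\oplus\mathbb C^2$ by
$$\hat K=\begin{pmatrix}C&Y\\Y^*&D\end{pmatrix},\qquad K=\begin{pmatrix}C_W-S-kT&\Pi_WY\\Y^*|_W&D\end{pmatrix}.$$
They are continuous for $0<\omega\le\Omega$, real-analytic in the gap, and real-analytic in $k$ along the rim. Where $D$ is invertible, block elimination shows that
$$K\ \text{ is congruent to }\ (\Lambda_W-S-kT)\oplus D.\tag{7}$$

**Lemma 5.** There are continuous functions $0\le\omega_1(k)\le\dots\le\omega_{d+2}(k)\le\Omega(k)$ whose values in the gap are exactly the edge eigenvalues of (4), with multiplicity. They are jointly continuous in $k$ and the boundary condition within a family. Moreover,
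$$N(k,\omega):=n_+(K)=\#\{i:\ \omega_i(k)<\omega\}\tag{8}$$
in the gap, and also at the points of the rim where $K$ is invertible.

*Proof.* For $a\in\mathbb C^2$, the equation $\hat K(w,a)=(j,0)$ has the unique solution
$$w=-(Y^*)^{-1}Da,\qquad j=Cw+Ya.$$
The map $a\mapsto(w,j)$ is injective and continuous in $(k,\omega)$. On a dense set its range is the graph of $\Lambda$. By Lemma 4 and continuity, its range is $\mathcal C$ throughout the gap.

For $w\in W$, we have $K(w,a)=0$ exactly when $\hat K(w,a)=(j,0)$ with $j$ satisfying (4). So $\ker K$ is isomorphic to the eigenspace at $(k,\omega)$.

Fix $k$ and $a\neq0$. Let $x_\omega=(w,a)$ be as above, and let $\psi_\omega$ be the $L^2$ solution with data $(w,j)$. By (2),
$$\big\langle x_\omega,\big(\hat K(\omega')-\hat K(\omega)\big)x_{\omega'}\big\rangle=(\omega'-\omega)\langle\psi_\omega,\psi_{\omega'}\rangle .$$
Letting $\omega'\to\omega$ gives $\langle x_\omega,\partial_\omega\hat K\,x_\omega\rangle=\|\psi_\omega\|^2>0$. In particular $\partial_\omega K$ is positive definite on $\ker K$.

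Let $\kappa_1\ge\dots\ge\kappa_{d+2}$ be the eigenvalues of $K$. By first-order perturbation theory, $\kappa_i(k,\cdot)$ passes from negative to positive at each of its zeros in the gap. So it has at most one such zero, and there is a unique $\omega_i(k)\in[0,\Omega]$ with
$$\operatorname{sgn}\kappa_i(k,\omega)=\operatorname{sgn}(\omega-\omega_i(k))\qquad(0<\omega<\Omega).$$
Strict signs persist under small perturbations, so $\omega_i$ is continuous. Formula (8) follows in the gap, and on the rim by continuity of $K$. ∎

## 4. Proof of Theorem 1

### The two ends

To treat all energies at large $|k|$ together, use the coordinate
$$\zeta(k,\omega)=\frac{\omega}{1+\omega}+\frac\omega\Omega\in[0,2],$$
which increases with $\omega$. As $k\to\pm\infty$:

- $\zeta\to h/(1+h)<1$ means $\omega\to h$;
- $\zeta\to1+t\in[1,2]$ means $\omega\to\infty$ and $\omega/(\nu k^2)\to t$.

On these two segments define, respectively,
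$$X_\pm=\frac{1-2\nu hJ}{1\mp2\nu h},\qquad\qquad X_\pm=\pm\big(\sqrt{1+t}\;\Pi_+-\sqrt{1-t}\;\Pi_-\big).$$
As functions of $\zeta\in[0,2]$, both $X_\pm$ are continuous, apart from the pole of $X_+$ at $h=1/(2\nu)$. Their values at $\zeta=0,1,2$ are $1,\pm J,\pm R$. Put $\delta_-=0$, and put $\delta_+=1$ below the pole and $\delta_+=2$ above it.

**Lemma 6.** Let $k\to\pm\infty$ with $0<\omega\le\Omega$, and let $\zeta$ converge to a point $\zeta_0$ other than the pole. Then $\Lambda/(\nu k)\to X_\pm(\zeta_0)$, and eventually $D$ is invertible with $n_+(D)=\delta_\pm(\zeta_0)$.

*Proof.* By (6),
$$\Lambda_{11}=\nu\frac{k^2-\omega^2}{k-\sigma\omega},\qquad\Lambda_{12}=-\frac{\nu\omega}g,\qquad\Lambda_{22}=\frac12\Big(\frac1g-g\Big).$$
Let $\gamma=\sqrt{1+t}+\sqrt{1-t}$, with $t=0$ on the first segment. Then $r\sim\frac12\gamma^2\nu k^2$ and $\sigma\sim\gamma\nu|k|$.

If $\omega\to h$, then $k-\sigma\omega\sim k(1\mp2\nu h)$ and $1/g\sim2\nu k/(1\mp2\nu h)$. This gives the first formula for $X_\pm$.

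If $\omega\to\infty$, then $k-\sigma\omega\sim-\gamma\nu|k|\omega$ and $g\sim-2\omega/(\gamma|k|)$. So the diagonal entries of $\Lambda/(\nu|k|)$ tend to $t/\gamma$, and the off-diagonal entries to $\gamma/2$. Since $t/\gamma\pm\gamma/2=\pm\sqrt{1\pm t}$, this gives the second formula.

For large $|k|$ we have $\ell<0$ and $r>0$. If $k<0$, then $\phi_1<-\pi/2$, so $\chi<0$ and $D$ is negative definite. If $k>0$, then $\sin\chi>0$, and $\cos\chi$ has the sign of $k-\sigma\omega$. ∎

Call $\zeta_0$ *regular* at the end $\pm$ if it is not the pole and $Q(X_\pm(\zeta_0))$ is invertible. In the limit of Lemma 6,
$$\Lambda_W-S-kT=k\big(Q(X_\pm(\zeta_0))+o(1)\big).$$
So by (7), if $\zeta_0$ is regular, $K$ is eventually invertible and $N$ is eventually equal to
$$N_\pm(\zeta_0)=\tfrac d2+\delta_\pm(\zeta_0)\pm\tau(X_\pm(\zeta_0)).$$
The regular set is open, and $N_\pm$ is locally constant on it. The values we need are
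$$\begin{array}{c|ccc}
\zeta&0&1&2\\ \hline
N_+-d/2&1+\tau(1)&2+\tau(J)&2+\tau(R)\\
N_--d/2&-\tau(1)&-\tau(-J)&-\tau(-R)
\end{array}\tag{9}$$

### The index $P$

Off the walls $\pm R$, the analytic function $\det K(k,\Omega(k))$ is nonzero for large $|k|$, so it has finitely many zeros. Between zeros, each $\omega_i$ either stays on the rim or stays below it. Thus $P$ is the net increase in the number of $\omega_i$ below the rim. By (8),
$$P=N_+(2)-N_-(2).\tag{10}$$

### The indices $I$ and $E$

On the segment $[0,1]$, $\det Q(X_\pm)$ is a rational function of $h$. On $[1,2]$, it is a trigonometric polynomial in $\varphi$, where $t=\cos2\varphi$. So a segment containing one regular point has only finitely many non-regular points. Off the walls $\pm J$, this applies to both segments.

Put $\zeta_i(k)=\zeta(k,\omega_i(k))$, and let $\zeta_0\in(0,2)$ be regular. By (8), eventually $\zeta_i<\zeta_0$ for $i\le N_\pm(\zeta_0)$, and $\zeta_i>\zeta_0$ for the other $i$. Regular points are dense, so each $\zeta_i$ has a limit $\zeta_i^\pm$ as $k\to\pm\infty$.

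Edge eigenvalues cannot accumulate at a regular point. So if $\zeta_i^\pm$ is regular, then eventually $\omega_i\equiv0$ or $\omega_i\equiv\Omega$, and $\omega_i$ is not an edge eigenvalue there. Consequently, for regular $\zeta'<\zeta''$,
$$\zeta'<\zeta_i^\pm<\zeta''\iff N_\pm(\zeta')<i\le N_\pm(\zeta'').\tag{11}$$
The endpoints $0$ and $2$ are allowed here because $N_\pm$ is locally constant.

Flat branches are those with limit in $(0,1)$. When $1$ and $2$ are regular, the divergent branches are those with limit in $(1,2)$, and they are asymptotically parabolic. Hence, off the relevant walls,
$$\begin{aligned}
I&=\big(N_-(2)-N_-(1)\big)-\big(N_+(2)-N_+(1)\big),\\
E&=\big(N_-(1)-N_-(0)\big)-\big(N_+(1)-N_+(0)\big).
\end{aligned}\tag{12}$$
Inserting (9) into (10) and (12) gives the formulas for $P$, $I$ and $E$.

### The index $B$

The quotient defining $B$ is unchanged by row operations on $(F,G)$. In the normal form it equals $\pm\overline\Phi/\Phi$, where $\Phi(k)=\det(1+iS+ikT)$. So $B$ is the number of zeros of $\Phi$ in the lower half-plane minus the number in the upper half-plane.

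The polynomial $\Phi$ has no real zeros. Its degree is $\operatorname{rank}T$, because the coefficient of that power is a nonzero multiple of $\det(1+iS_{\ker T})\ne0$. We may therefore shrink $S$ to $0$ without changing $B$. The zeros are then $i/\lambda$, where $\lambda$ runs over the nonzero eigenvalues of $T$. Thus $B=-\operatorname{sig}T=2\tau(0)$. ∎

## 5. Proof of Theorem 2

**Walls and jumps.** The regions are open by Theorem 1. For $d=2$, the walls are six distinct translates of the irreducible cone $\det T=0$. For $d=1$, they are the graphs $T=\nu X_W$ of six distinct algebraic functions of $W\in\mathbb{CP}^1$. In both cases their singular points and pairwise intersections form an algebraic set of codimension at least two. A path in general position avoids this set and crosses the walls transversally.

At a crossing of the wall $X$, exactly one eigenvalue of $Q(X)$ changes sign. So $\tau(X)$ changes by $\pm1$, and the other five values of $\tau$ do not change. Theorem 1 now gives all the jumps in (a)–(c′).

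**The spectral events.** Let $s$ be the path parameter, with a crossing of type (a), (b) or (c) at $s=0$. Let $\zeta_0=2$, $1$ or $0$, respectively. By (9), at the end concerned, $N_\pm(\zeta_0)$ takes consecutive values $i-1$ and $i$ on the two sides of the wall.

At $s=0$ each segment still has a regular endpoint. So every $\zeta'\ne\zeta_0$ near $\zeta_0$ is regular, and $N_\pm(\zeta')$ is constant for small $|s|$. Since $N_\pm$ is nondecreasing, this constant is at most $i-1$ if $\zeta'<\zeta_0$, and at least $i$ if $\zeta'>\zeta_0$. Therefore $\zeta_i^\pm\to\zeta_0$ as $s\to0$. We now apply (11) to the branch $\omega_i$.

*(a)* On one side $\omega_i$ is parabolic. On the other it eventually lies on the rim.

At $s=0$ the point $\zeta=2$ is regular at the opposite end, so $\det K(k,\Omega(k))$ has isolated zeros. Choose $k_n\to\pm\infty$ at which $\kappa_i(k_n,\Omega(k_n))$ has one fixed nonzero sign. For each $n$ this sign persists for small $|s|$. On one side of the wall it is opposite to the eventual sign of $\kappa_i$ along the rim. On that side $\omega_i$ has a merging point beyond $k_n$. So a merging point runs to infinity as $s\to0$.

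*(b)* The branch $\omega_i$ is flat on one side and parabolic on the other.

*(c)* By (9), $N_+(0)$ and $N_-(0)$ jump in opposite directions. So one end loses a flat branch and the other gains one, and both heights tend to $0$ at the wall.

To see that the lost branch reappears below zero, use particle–hole conjugation $(\eta,u,v)\mapsto(\bar\eta,\bar u,-\bar v)$. It sends $(k,\omega)$ to $(-k,-\omega)$. With $\Xi w=(\bar u,-\bar v)$, it acts on boundary conditions by
$$(W,S,T)\mapsto(\Xi W,\,-\Xi S\Xi,\,\Xi T\Xi).\tag{13}$$
This preserves $\tau(1)$ and exchanges the walls $\pm J$. The argument for (c) uses only the first segment, so it applies to the conjugate path. It shows that the end losing a flat branch in the upper gap gains one in the lower gap, again with height tending to $0$.

**Exceptional conditions.**

*(d)* At $k_*$ the solution space of (3) has dimension at least three. So it meets the plane $\mathcal C(k_*,\omega)\subset\mathbb C^4$ nontrivially for every $\omega$ in the gap. The rank drop also gives $\det(F\pm iG(k_*))=0$. While the rank of $F$ is constant, $(W,S,T)$ depends continuously on $(F,G)$. By Theorem 1, no index changes off the walls.

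*(d′)* We have $\operatorname{ran}(F,G)=\operatorname{ran}F+GW^\perp$. So the rank drop gives a unit vector $e\perp W$, a vector $n\in W$ and a vector $b$ with
$$G(k)e=Fn+(k-k_*)b.$$
Here $b\notin\operatorname{ran}F$, since otherwise the rank would drop for all $k$. Put $F_s=F+s\,be^*$ and $G_s=G+s\,bn^*$. For $s\ne0$, $\operatorname{ran}F_s^*=W\oplus\mathbb Ce$, and on this space
$$G_s=F_s\Big((S+kT)\Pi_W+ne^*+en^*+\frac{k-k_*}{s}\,ee^*\Big).$$
The operator in parentheses is Hermitian, so $(F_s,G_s)$ is self-adjoint for small $s$.

Let $K_s$ be its matrix from Section 3. Only one diagonal entry of $K_s$ depends on $s$, and the complementary minor is $\det K$. Hence
$$s\det K_s=(k-k_*)\det K+sZ,$$
with $Z(k,\omega)$ analytic and independent of $s$. The function $\det K(k_*,\cdot)$ has finitely many zeros in the gap. Away from them, the implicit function theorem gives an eigenvalue curve $k=k_*+O(s)$, locally uniformly in $\omega$. This curve turns vertical as $s\to0$.

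Finally, $Q_s(X)$ is $Q(X)$ bordered by entries independent of $s$ and a diagonal entry $-1/s+O(1)$. Off the walls, block elimination gives $\tau_s(X)=\tau(X)-\frac12\operatorname{sgn}s$ for small $s\neq0$. Theorem 1 gives the stated jumps. ∎

## 6. Recovering the charts of [GT]

This section only translates notation. In [GT] a boundary condition is given by vectors $a_i$ and $c_i=a_i'+kb_i$ in $\mathbb C^2$. In our variables it reads
$$a_1(\eta-\nu u')+c_1u+ic_2v+i\nu a_2v'=0,$$
so $F=(-ia_2,a_1)$ and $G=-(c_1,ic_2)$. Their unitary is $U=A_+^{-1}A_-$, where $A_\pm=(a_1\pm c_2,\ c_1\pm a_2)$. Since $\det(F\pm iG)=\pm i\det A_\pm$, our $B$ is theirs.

**Family ND.** Here $a_2=\alpha a_1$ and $\bar\alpha b_1+b_2=i\lambda a_1$. So $W=\mathbb C(i\bar\alpha,1)$ and $T=\lambda/(1+|\alpha|^2)$. With
$$m=-\frac{|1+i\alpha|^2}{|1-i\alpha|^2},\qquad q=-\frac{2\lambda}{\nu|1-i\alpha|^2},$$
we get $2\tau(x_+\Pi_++x_-\Pi_-)=\operatorname{sgn}(q+x_+-mx_-)$. Write $[\,\cdot\,]$ for the indicator of a condition. Theorem 1 becomes
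$$P=2+\operatorname{sgn}q\;\big[\,|q|>\sqrt2\,\big],\qquad M=2+\operatorname{sgn}q\;\big[\,|q|>|m+1|\,\big],$$
$$M+E=1+\operatorname{sgn}(q+1-m),\qquad B=\operatorname{sgn}q .$$
This is [GT, Proposition 5.1]. Theorem 1 covers DN as well, since the line $W$ is arbitrary.

**Family NN.** Here $b_1=\mu a_1+i\lambda_1a_2$ and $b_2=-\bar\mu a_2+i\lambda_2a_1$, with $\lambda_{1,2}=\Sigma\pm\Delta$. So
$$T=\begin{pmatrix}\lambda_1&-\bar\mu\\-\mu&\lambda_2\end{pmatrix}.$$
Put $\beta=\Sigma+\operatorname{Re}\mu$ and $\mathcal B=\Sigma^2-|\mu|^2$. The other thresholds of [GT] are
$$\mathcal M_\pm=\mathcal B\pm\sqrt2\,\nu\beta,\qquad\mathcal I_\pm=\mathcal B\pm2\nu\operatorname{Re}\mu-\nu^2,\qquad\mathcal E=(\Sigma-\nu)^2-|\mu|^2 .$$
For $X=\pm R,\ \pm J,\ 1,\ 0$, the quantity $\det Q(X)+\Delta^2$ equals $\mathcal M_\mp,\ \mathcal I_\mp,\ \mathcal E,\ \mathcal B$, respectively.

If $\det Q(X)<0$, then $\tau(X)=0$. If $\det Q(X)>0$, then $\tau(X)$ is the sign of the form $Q(X)$ on any nonzero vector. On $(1,-1)/\sqrt2$ the form $T$ takes the value $\beta$. Hence
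$$\begin{aligned}
P&=2-\operatorname{sgn}\beta\,\big([\Delta^2<\mathcal M_+]+[\Delta^2<\mathcal M_-]\big),\\
M&=2-\operatorname{sgn}(\beta+\nu)\,[\Delta^2<\mathcal I_-]-\operatorname{sgn}(\beta-\nu)\,[\Delta^2<\mathcal I_+],\\
E&=-1+\textstyle\sum_\pm\big[(\Delta^2-\mathcal E)(\Delta^2-\mathcal I_\pm)<0\big],\\
B&=-\operatorname{sgn}\Sigma\,\big([\Delta^2<\mathcal B]+[\Delta^2\le\mathcal B]\big).
\end{aligned}$$
For $E$ we used that $1\mp J$ is positive semidefinite of rank one. Thus $\tau(1)-\tau(\pm J)$ is $1$ if the two determinants have opposite signs, and $0$ otherwise.

With $I=M-P$, this is [GT, Proposition 5.3]. The cells marked empty there are excluded by three inequalities. We have $\tau(J)\le\tau(R)$ and $\tau(-R)\le\tau(-J)$, because $J\le R$. We also have $\tau(J)\tau(-J)\ge0$, because $Q(J)$ and $Q(-J)$ have equal traces.

**Particle–hole symmetry.** For a condition fixed by (13), $\tau(J)=\tau(-J)$, so $M=2+2\tau(J)$. If $d=1$, then $M$ is odd and the correspondence fails. If $d=2$, then $\operatorname{Re}\mu=0$, and the correspondence holds exactly when $\Delta^2>\mathcal B-\nu^2$. These are the conclusions of [GT, Propositions 3.6, 3.7] for symmetric conditions.

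## 7. Differences from the wording of [GT]

Our statements differ from the literal wording of [GT] in three places. Each change is necessary.

1. **The wall $0$.** Transition (c′) is missing from the list in [GT, Theorem 3.1], although it appears in their charts and in their proof.

2. **Points on the walls.** Regions must be taken off the walls. For example, in ND the set $\{B=0\}$ is the wall $q=0$, which has empty interior.

   Also, [GT, Proposition 5.1] assigns values to $P$ at $q=\pm\sqrt2$, but there $P$ depends on $S$. On the rim, the asymptotics in Lemma 6 have relative error $O(k^{-2})$, so $\Lambda=\nu|k|R+O(1/|k|)$. On the wall $\pm R$ with $d=1$, it follows that $\Lambda_W-S-kT\to-S$ as $k\to\pm\infty$. By (7) and (8), the two signs of $S$ give different values of $P$.

3. **Changes of family.** Theorem 3.1 and Corollary 3.4 of [GT] are proved there family by family, and must be read that way. Their item (d) combines our (d) and (d′), which describe different crossings. Within a family no eigenvalue turns vertical on approach, by the joint continuity in Lemma 5. Along the path in (d′) one does, but then $M$ and $B$ jump. The conditions $v=0$, $ku+sv'=0$ of [GJT] are an example: $P$ drops from 3 to 1 as $s$ increases through $0$, as found there.

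## References

[Ba] G. Bal, *A bulk–edge correspondence for two-dimensional self-adjoint boundary and interface problems*, arXiv:2610.05616.

[BCLS] G. Berkolaiko, G. Cox, Y. Latushkin, S. Sukhtaiev, *The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator*, arXiv:2311.06701.

[Fr] L. Friedlander, *Some inequalities between Dirichlet and Neumann eigenvalues*, Arch. Rational Mech. Anal. 116 (1991), 153–160.

[GJT] G. M. Graf, H. Jud, C. Tauber, *Topology in shallow-water waves: a violation of bulk-edge correspondence*, Commun. Math. Phys. 383 (2021), 731–761; arXiv:2001.00439.

[GT] G. M. Graf, A. Tarantola, *Boundary conditions and violations of bulk-edge correspondence in a hydrodynamic model*, Ann. Henri Poincaré 27 (2026), 453–527; arXiv:2410.13940.

[JT] H. Jud, C. Tauber, *Classifying bulk-edge anomalies in the Dirac Hamiltonian*, arXiv:2403.04465.

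[KoS] V. Kostrykin, R. Schrader, *Kirchhoff's rule for quantum wires*, J. Phys. A 32 (1999), 595–630.

[KS] J. Kellendonk, T. Stoiber, *The role of self-adjoint extensions in the bulk-edge correspondence*, arXiv:2510.01368.

[Ku] P. Kuchment, *Quantum graphs I. Some basic structures*, Waves Random Media 14 (2004), S107–S128.

[TDV] C. Tauber, P. Delplace, A. Venaille, *Anomalous bulk-edge correspondence in continuous media*, Phys. Rev. Research 2 (2020), 013147; arXiv:1902.10050.
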